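# A short proof of the Egert–Rozendaal theorem on Padé approximation of semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egert and Rozendaal proved that the subdiagonal Padé approximants of a bounded $C_0$-semigroup converge on $\operatorname{dom}(A^\alpha)$, $\alpha>\frac12$, at the rate $n^{1/2-\alpha}$. We give a short proof, with a smaller constant and a slightly larger range of $\alpha$. Instead of estimating the scalar error $E$ and its derivative separately, we estimate $E+E'$, which is a monomial divided by the square of the Padé denominator. A monotonicity formula along rays gives all the required bounds on that denominator. No prior result on stability, poles or remainders of Padé approximants is used.

## 1. Introduction

Fix an integer $n\ge1$ and put $N=n+1$. Let

$$
p(z)=\sum_{j=0}^{n}a_j\binom nj z^j,\qquad q(z)=\sum_{j=0}^{N}a_j\binom Nj z^j,\qquad a_j=\frac{(2n+1-j)!}{(2n+1)!}.
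$$

The $n$-th subdiagonal Padé approximant of the exponential is $r_n(z)=p(z)/q(-z)$; see [5, Theorem IV.3.11]. Its defining property is

$$
E(z):=r_n(-z)-e^{-z}=O(z^{2N})\qquad(z\to0). \tag{1}
$$

**Theorem.** *Let $-A$ generate a $C_0$-semigroup $T$ on a complex Banach space, with $\|T(t)\|\le M$ for all $t\ge0$. Let $\frac12<\alpha\le n+1$. Then, for all $x\in\operatorname{dom}(A^\alpha)$ and $t\ge0$,*

$$
\|r_n(-tA)x-T(t)x\|\le \sqrt{\frac{12}{2\alpha-1}}\;M\,t^\alpha\,(n+1)^{\frac12-\alpha}\,\|A^\alpha x\|. \tag{2}
$$

*In particular, for every $\alpha>\frac12$ and $x\in\operatorname{dom}(A^\alpha)$, the sequence $r_n(-tA)x$ converges to $T(t)x$ at the rate $O(n^{1/2-\alpha})$, locally uniformly in $t\ge0$.*

### Previous results

This approximation method was studied by Neubrander, Özer and Sandmaier [9], who left its convergence open. Egert and Rozendaal [2, Theorem 4.1] proved (2) for $\frac12<\alpha\le n+\frac12$, with the constant

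$$
C(\alpha)=\frac{\sqrt2}{(2\alpha-1)^{1/4}}\left(\frac{8\alpha}{(2\alpha+1)^{3/2}}+\Big(\frac{13}{10}\Big)^{\alpha}\sqrt{\frac{5^{2\alpha}}{6\cdot13^{2\alpha}}+\frac{360}{13(2\alpha-1)}}\right)^{1/2}.
$$

Dropping two positive terms and using $\alpha>\frac12$ gives

$$
C(\alpha)^2>\frac{2}{\sqrt{2\alpha-1}}\sqrt{\frac{13}{10}\cdot\frac{360}{13(2\alpha-1)}}=\frac{12}{2\alpha-1}.
$$

So the theorem above contains theirs, including its explicit constant.

Their proof rests on three results about Padé approximants:

* Ehle's theorem on $\mathcal A$-stability and the location of the poles [3];
* Perron's integral formula for the remainder;
* the bounds $|q|\ge1$, $|q'/q|\le1$ and $|r_n'|\le2$ on the imaginary axis, due to Neubrander and Windsperger and quoted as [2, Lemma 3.1]. The published treatment [10] of these growth estimates uses polynomial identities proved by computer algebra.

They differentiate Perron's formula, derive separate $L^2$-estimates for $z^{-\alpha}E(z)$ and its derivative, and apply Carlson's inequality.

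Better rates are known under additional hypotheses. See [2] for analytic semigroups, among other classes, Rozendaal [11] for results using type and cotype, and Gomilko and Tomilov [4] for the rate $n^{-\alpha}\log n$ on Hilbert spaces. For general Banach spaces, [4] quotes the theorem of [2], and I know of no simpler proof of it in the literature.

### What is new

The contribution is the proof; the improvements in the constant and the range are by-products. The three results listed above and the technical estimates of [2, Section 3] are replaced by two short lemmas, proved from the coefficients of $p$ and $q$ and from (1).

1. Two first-order relations between $p$ and $q$ show that $(|q|^2-|p|^2)/|z|^{2N}$ is nonincreasing along rays in the right half-plane. This gives at once the location of the poles, the bound $|r_n(iy)|\le1$, and $|q|\ge1$.
2. The function $E+E'$ has a closed form, and one integration recovers $E$ from it. No remainder formula is needed, nor any bound on $q'/q$ or $r_n'$.

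The passage from scalar estimates to operators follows the idea of Hersh and Kato [6] and Brenner and Thomée [1], as does [2]. We use Cauchy–Schwarz with a weight centred at time $1$. With this centring, the only derivative that appears is the combination $E+E'$.

## 2. Two scalar lemmas

The leading coefficients of $q$ and $p$ are $c$ and $Nc$ respectively, where

$$
c=\frac{n!}{(2n+1)!}=\frac1{N(N+1)\cdots(2N-1)}\le N^{-N}. \tag{3}
$$

**Lemma 1.** *If $\operatorname{Re}z\ge0$, then $|q(z)|\ge\max\{|p(z)|,\ c|z|^N,\ 1\}$.*

*Proof.* We have

$$
zq'=N(q-p),\qquad p'+q'=p. \tag{4}
$$

Indeed, on comparing coefficients of $z^j$, these relations reduce to

$$
j\tbinom Nj=N\Big[\tbinom Nj-\tbinom nj\Big],\qquad (j+1)\Big[\tbinom n{j+1}+\tbinom N{j+1}\Big]=(2n+1-j)\tbinom nj .
$$

Write $z=\rho e^{i\theta}$ with $|\theta|\le\pi/2$ fixed. Every polynomial $h$ satisfies $\rho\,\partial_\rho|h|^2=2\operatorname{Re}(zh'\,\bar h)$. By (4) we have $zp'=N(p-q)+zp$, and therefore

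$$
\begin{aligned}
\rho\,\partial_\rho|q|^2&=2N\big(|q|^2-\operatorname{Re}(p\bar q)\big),\\
\rho\,\partial_\rho|p|^2&=2N\big(|p|^2-\operatorname{Re}(p\bar q)\big)+2|p|^2\operatorname{Re}z .
\end{aligned}\tag{5}
$$

Subtracting gives

$$
\rho\,\partial_\rho\,\frac{|q|^2-|p|^2}{\rho^{2N}}=-\frac{2|p|^2\operatorname{Re}z}{\rho^{2N}}\le0 .
$$

The quotient on the left is thus nonincreasing in $\rho$, and it tends to $c^2$ as $\rho\to\infty$. Hence $|q|^2\ge|p|^2+c^2\rho^{2N}$, which gives the first two bounds.

Since $|p|\le|q|$, the first line of (5) shows that $|q|$ is nondecreasing in $\rho$. So $|q|\ge q(0)=1$. ∎

In particular, $R(z):=r_n(-z)=p(-z)/q(z)$ has no pole in the closed right half-plane. As $R$ is rational and vanishes at infinity, both $E$ and

$$
\Delta:=E+E'=R+R'
$$

are bounded on that half-plane.

**Lemma 2.** *Let $y\in\mathbb R$ and $u=|y|/N$. Then*

$$
|\Delta(iy)|\le\min\{1,\ u^{2N-1}\},\qquad |E(iy)|\le\min\{2,\ \tfrac12u^{2N}\}.
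$$

*Proof.* The polynomial

$$
q(z)^2\Delta(z)=p(-z)q(z)-p'(-z)q(z)-p(-z)q'(z)
$$

has degree $2N-1$ and leading coefficient $(-1)^nNc^2$. By (1), it vanishes to order at least $2N-1$ at $0$. It is therefore a monomial, and

$$
\Delta(z)=(-1)^n\,\frac{Nc^2z^{2N-1}}{q(z)^2}. \tag{6}
$$

The bound $|q|\ge1$ and (3) give $|\Delta(iy)|\le u^{2N-1}$. For $u\ge1$, the bound $|q|\ge c|z|^N$ gives $|\Delta(iy)|\le1/u\le1$.

Next, $(e^zE)'=e^z\Delta$ and $E(0)=0$, so

$$
|E(iy)|\le\int_0^{|y|}(v/N)^{2N-1}\,dv=\tfrac12u^{2N}.
$$

Finally, $|p(-iy)|=|p(iy)|\le|q(iy)|$, so $|E(iy)|\le2$. ∎

## 3. Proof of the theorem

We use two textbook facts, both also used in [2]. A hat denotes the Laplace transform on $[0,\infty)$.

**Paley–Wiener theorem** (a special case of [12, Theorem 19.2]). Let $F$ be holomorphic for $\operatorname{Re}z>0$, continuous for $\operatorname{Re}z\ge0$, and $O(|z|^{-\alpha})$ at infinity, where $\alpha>\frac12$. Then $F=\hat g$ for some $g\in L^2(0,\infty)$, and $\|g\|_2^2=\frac1{2\pi}\int_{\mathbb R}|F(iy)|^2\,dy$.

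**Hille–Phillips calculus** ([13, Sections 3.1 and 3.3]). For finite measures $\mu$ on $[0,\infty)$, the formula $\hat\mu(A)x=\int T(s)x\,\mu(ds)$ defines an algebra homomorphism. It sends $e^{-z}$ to $T(1)$, and $(\lambda+z)^{-1}$ to $(\lambda+A)^{-1}$ for $\operatorname{Re}\lambda>0$. For an integer $m>\alpha$, the function $z^\alpha(1+z)^{-m}$ belongs to its domain, and the corresponding operator equals $(1+A)^{-m}A^\alpha$ on $\operatorname{dom}(A^\alpha)$.

*Proof of the theorem.* The case $t=0$ is trivial. Replacing $A$ by $tA$, we may assume $t=1$. Put

$$
f=z^{-\alpha}E,\qquad\text{so that}\qquad f+f'=z^{-\alpha}\Big(\Delta-\frac{\alpha E}z\Big).
$$

In the closed right half-plane, both functions are $O(|z|^{-\alpha})$ at infinity. Both tend to $0$ at the origin, by (1) and $\alpha\le N<2N-1$. So the Paley–Wiener theorem applies to each of them.

Write $f=\hat g$. Then $f+f'$ is the Laplace transform of $(1-s)g(s)$. By Cauchy–Schwarz and uniqueness of Laplace transforms,

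$$
\begin{aligned}
\|g\|_1^2&\le\int_0^\infty\frac{ds}{1+(1-s)^2}\;\int_0^\infty\big(1+(1-s)^2\big)|g(s)|^2\,ds\\
&=\frac{3\pi}4\cdot\frac1{2\pi}\int_{\mathbb R}\big(|f|^2+|f+f'|^2\big)(iy)\,dy .
\end{aligned}
$$

Let $u=|y|/N$. Since $\alpha/|y|\le1/u$, the last integrand is at most $|y|^{-2\alpha}$ times

$$
|E|^2+\Big(|\Delta|+\frac{|E|}u\Big)^2\le
\begin{cases}
\big(\frac14+\frac94\big)u^{4N-2}\le\frac52\,u^{4\alpha-2},&0<u\le1,\\[2pt]
4+9=13,&u\ge1,
\end{cases}
$$

where we used Lemma 2 and $\alpha\le N$. Consequently,

$$
\|g\|_1^2\le\frac34\,N^{1-2\alpha}\left(\frac52\int_0^1u^{2\alpha-2}\,du+13\int_1^\infty u^{-2\alpha}\,du\right)
=\frac{93}{8}\,\frac{N^{1-2\alpha}}{2\alpha-1}. \tag{7}
$$

In particular $g\in L^1$, so $f(A)$ is defined and $\|f(A)\|\le M\|g\|_1$. Apply the calculus to the identity $(1+z)^{-m}E=f\cdot z^\alpha(1+z)^{-m}$, and cancel the injective operator $(1+A)^{-m}$, which commutes with $f(A)$. This gives

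$$
r_n(-A)x-T(1)x=f(A)A^\alpha x\qquad(x\in\operatorname{dom}(A^\alpha)).
$$

Since $93/8<12$, estimate (2) follows from (7). ∎

## 4. Remarks

**The resolvent form.** The same lemmas show that the poles of $r_n$ are simple. If $q(\zeta)=0$, then $\operatorname{Re}\zeta<0$ by Lemma 1, and the polynomial identity behind (6) gives

$$
-p(-\zeta)q'(\zeta)=(-1)^nNc^2\zeta^{2N-1}\ne0 .
$$

Hence, for $t>0$, the operator $r_n(-tA)$ is a linear combination of $n+1$ resolvents of $A$. This is the form required for approximation "without scaling and squaring" in [2, 9].

**Sources of the ideas.** The relations (4) are instances of the contiguous relations for Kummer's function, and the degree count leading to (6) is a classical device in Padé theory. On the imaginary axis, the monotonicity formula in Lemma 1 reduces to the classical identity $|q(iy)|^2-|p(iy)|^2=c^2y^{2N}$; see [3] and [5, Section IV.3], and [8] for a recent extension to a Hilbert space energy law. Locating zeros by multiplying a differential equation by the conjugate of a solution and following a path goes back at least to Hille [7]. The weighted Cauchy–Schwarz step is the elementary argument underlying Carlson's inequality.

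## References

1. P. Brenner and V. Thomée, *On rational approximations of semigroups*, SIAM J. Numer. Anal. 16 (1979), 683–694.
2. M. Egert and J. Rozendaal, *Convergence of subdiagonal Padé approximations of $C_0$-semigroups*, J. Evol. Equ. 13 (2013), 875–895; arXiv:1210.8408.
3. B. L. Ehle, *A-stable methods and Padé approximations to the exponential*, SIAM J. Math. Anal. 4 (1973), 671–680.
4. A. Gomilko and Yu. Tomilov, *Rational approximation of operator semigroups via the $\mathcal B$-calculus*, arXiv:2403.14411 (2024).
5. E. Hairer and G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996.
6. R. Hersh and T. Kato, *High-accuracy stable difference schemes for well-posed initial value problems*, SIAM J. Numer. Anal. 16 (1979), 670–682.
7. E. Hille, *Oscillation theorems in the complex domain*, Trans. Amer. Math. Soc. 23 (1922), 350–385.
8. M. Jiao, Z. Sun and K. Wu, *On energy laws and stability of first-subdiagonal Padé approximants for linear seminegative problems*, arXiv:2608.09239 (2026).
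9. F. Neubrander, K. Özer and T. Sandmaier, *Rational approximations of semigroups without scaling and squaring*, Discrete Contin. Dyn. Syst. 33 (2013), 5305–5317.
10. F. Neubrander, K. Özer and L. Windsperger, *On subdiagonal rational Padé approximations and the Brenner–Thomée approximation theorem for operator semigroups*, Discrete Contin. Dyn. Syst. Ser. S 13 (2020).
11. J. Rozendaal, *Functional calculus for $C_0$-groups using (co)type*, arXiv:1508.02036 (2015).
12. W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
13. M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006.
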